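\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\title{\bf\boldmath A short proof of the elliptic beta integral of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Ito and Noumi's evaluation of the elliptic beta integral of type $G_2$.
The $q$-difference equation is obtained from one explicit theta function identity, and the normalizing constant from one residue.
Apart from elementary complex analysis, the proof needs only Weierstrass's three-term relation.
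\end{abstract}

\section{Introduction}

The model for $q$-beta integrals is the formula of Askey and Wilson \cite{AW},
\begin{equation}\label{eq:AW}
\frac{(q;q)_\infty}{2\,(2\pi\sqrt{-1})}\int_{\T}
\frac{(x^{\pm2};q)_\infty}{\prod_{k=1}^4(a_kx^{\pm1};q)_\infty}\frac{dx}{x}
=\frac{(a_1a_2a_3a_4;q)_\infty}{\prod_{1\le i<j\le4}(a_ia_j;q)_\infty}
\qquad(|a_k|<1).
\end{equation}
Here $\T$ is the positively oriented unit circle and $(u;q)_\infty=\prod_{\nu\ge0}(1-q^\nu u)$.
Several arguments, or a double sign, indicate a product over all the values shown.
Gustafson extended \eqref{eq:AW} to root systems, including $G_2$ \cite[Theorem 8.1]{Gu}.
Spiridonov \cite{S1} found the elliptic analogue in one variable. Its versions for the classical root systems were developed in \cite{vDS,Ra,S2}, among other works.

To describe the elliptic case, fix $p,q\in\C^*$ with $|p|,|q|<1$ and put
\[
\theta(u;p)=(u,p/u;p)_\infty,\qquad
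\Gamma(u)=\prod_{\mu,\nu\ge0}\frac{1-p^{\mu+1}q^{\nu+1}/u}{1-p^\mu q^\nu u},\qquad
\kappa=(p;p)_\infty(q;q)_\infty .
\]
We abbreviate $\theta(u;p)$ to $\theta(u)$. The following properties are immediate from the products:
\begin{gather}
\theta(pu)=\theta(1/u)=-\theta(u)/u,\qquad \theta(p/u)=\theta(u),\label{eq:theta}\\
\Gamma(qu)=\theta(u)\Gamma(u),\quad \Gamma(u,pq/u)=1,\quad
\frac1{\Gamma(u^{\pm1})}=-\frac{\theta(u;p)\theta(u;q)}{u},\quad
\lim_{u\to1}(1-u)\Gamma(u)=\frac1\kappa.\label{eq:gamma}
\end{gather}
Our subject is the following theorem.

\begin{thm}[Ito--Noumi \cite{IN}]\label{thm:main}
Let $a_1,\ldots,a_5\in\C^*$ satisfy $|a_k|<1$ and $(a_1a_2a_3a_4a_5)^2=pq$. Then
\begin{equation}\label{eq:main}
\frac{\kappa^2}{12\,(2\pi\sqrt{-1})^2}\iint_{\T^2}
\frac{\prod_{i=1}^3\prod_{k=1}^5\Gamma(a_kx_i^{\pm1})}
{\prod_{1\le i<j\le3}\Gamma(x_i^{\pm1}x_j^{\pm1})}\frac{dx_1}{x_1}\frac{dx_2}{x_2}
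=\prod_{k=1}^5\frac{\Gamma(a_k^2)}{\Gamma(a_k)}
\prod_{\substack{S\subset\{1,\ldots,5\}\\ 2\le|S|\le4}}\Gamma(a_S),
\end{equation}
where $x_3=1/x_1x_2$ and $a_S=\prod_{k\in S}a_k$.
\end{thm}

The formula was conjectured by Ito and by Spiridonov and Vartanov \cite{SV}. To our knowledge, \cite{IN} contains its only previous proof.

\medskip\noindent
{\bf Remark.} Gustafson's $G_2$ integral is the limit of \eqref{eq:main} as $p\to0$ with $a_1,\ldots,a_4$ fixed. For that limiting case, another proof was given by Ito and Takushi \cite{IT}.
\medskip

We keep the two-step plan of \cite{IN}, which is also that of Spiridonov's short proofs for types $A_n$ and $C_n$ \cite{S2}. A $q$-difference equation shows that the ratio of the two sides is constant, and a singular limit gives the constant.
The difference equation itself (Lemma \ref{lem:qDE}) is due to Ito and Noumi.
So are the functions $F_k$ below, and the idea of symmetrizing a $q$-difference coboundary that contains the factor $\theta(a_1x_3^{\pm1},a_2x_3^{\pm1})$.
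Normalization by pinching the contour goes back to the residue calculus of \cite{vDS}.
No result of these papers is assumed.

The simplification lies in how the two steps are carried out.
\begin{itemize}
\item In \cite{IN} the difference equation is found by determining a four-dimensional space of theta functions, constructing interpolation bases, expanding two coboundaries, and eliminating an auxiliary function. We write down one coboundary that gives the equation directly. The identity to be checked reduces to Weierstrass's relation on a curve, and follows everywhere by counting zeros in one variable.
\item In \cite{IN} the constant is found at $a_1a_2=1$, through an iterated deformation of cycles and the elliptic beta integral of type $BC_1$. We use $a_1a_2a_3=1$ instead. There the singular part is a geometric series, and no integral remains to be evaluated.
\end{itemize}

Section \ref{sec:2} fixes notation for theta functions of type $G_2$.
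The difference equation is stated in Section \ref{sec:3}, and is used in Section \ref{sec:4} to prove \eqref{eq:main} up to a constant.
The coboundary is introduced in Section \ref{sec:5}, and the difference equation is derived from it in Section \ref{sec:6}.
The constant is computed in Section \ref{sec:7}.

\section{\boldmath Root system $G_2$ and theta functions}\label{sec:2}

Let $X=\{x\in(\C^*)^3\mid x_1x_2x_3=1\}$. The Weyl group $W$ of type $G_2$ acts on $X$ by permutations of the coordinates and by the inversion $x\mapsto x^{-1}=(x_1^{-1},x_2^{-1},x_3^{-1})$.
On the compact torus $X_0=X\cap\T^3$ we use the Haar measure $\varpi=(2\pi\sqrt{-1})^{-2}dx_1dx_2/x_1x_2$, which is $W$-invariant.
For $i\ne j$, let $T_{ij}$ be the substitution $x_i\mapsto px_i$, $x_j\mapsto x_j/p$.

\begin{dfn}
{\rm A holomorphic function $f$ on $X$ has {\em level $n$} if $T_{ij}f=(px_i/x_j)^{-n}f$ for all $i\ne j$.}
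\end{dfn}
The action of $W$ preserves the level. By \eqref{eq:theta}, the function
\[
\ell_t(x)=\theta(tx_1,tx_2,tx_3)\qquad(t\in\C^*)
\]
has level $1$. Thus $f$ has level $n$ exactly when $f/\ell_1^n$ is invariant under all $T_{ij}$, and it is enough to test the generators $T_{12}$ and $T_{13}$.

The function $e(u,v)=u^{-1}\theta(uv^{\pm1})$ satisfies $e(u,v)=-e(v,u)=e(1/u,v)$ and $e(pu,v)=e(u,v)/pu^2$. Hence
\[
\Delta(x;p)=\prod_{1\le i<j\le3}x_i^{-1}\theta(x_ix_j^{\pm1};p)\qquad(x\in(\C^*)^3)
\]
is alternating under permutations and invariant under inversion, and its restriction to $X$ has level $4$. The same holds for $\Delta(x;q)$, with $q$ in place of $p$.

We use Weierstrass's three-term relation \cite[(11.4.3)]{GR},
\[
\theta(\alpha\beta^{\pm1},\gamma\delta^{\pm1})-\theta(\alpha\delta^{\pm1},\gamma\beta^{\pm1})
=(\gamma/\beta)\,\theta(\beta\delta^{\pm1},\alpha\gamma^{\pm1}).
\]
With $s=(\alpha\beta,\alpha/\beta,\gamma\delta,\gamma/\delta)$ and $\tau=\alpha\gamma$, it says that whenever $s_1s_2s_3s_4=\tau^2$,
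\begin{equation}\label{eq:W}
\prod_{k=1}^4\theta(s_k)-\prod_{k=1}^4\theta(\tau/s_k)
=\frac{\tau}{s_4}\,\theta(\tau)\prod_{k=1}^3\theta(s_ks_4/\tau).
\end{equation}

\section{\boldmath The $G_2$ integral and its $q$-difference equation}\label{sec:3}

Put $w(u)=\prod_{k=1}^5\Gamma(a_ku^{\pm1})$. By \eqref{eq:gamma}, the integrand of \eqref{eq:main} is
\begin{equation}\label{eq:Phi}
\Phi(x)=\Delta(x;p)\Delta(x;q)\,w(x_1)w(x_2)w(x_3).
\end{equation}
The integral $I(a)=\int_{X_0}\Phi\,\varpi$ is holomorphic and symmetric in $a=(a_1,\ldots,a_5)$ for $0<|a_k|<1$.
Replacing $a_k$ by $qa_k$ multiplies $\Phi$ by
\[
F_k(x)=\ell_{a_k}(x)\,\ell_{a_k}(x^{-1}),
\]
which is $W$-invariant of level $2$. We write $J(a)$ for the right-hand side of \eqref{eq:main}.

Fix either square root $c$ of $pq$, so that $c/q=p/c$, and set
\[
U=\{a\in(\C^*)^5\mid a_1\cdots a_5=c,\ |a_k|<1\ (1\le k\le5)\}.
\]
We must prove that $I/J=12/\kappa^2$ on $U$.
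For $a\in U$, every argument of $\Gamma$ in $J(a)$ lies in the annulus $|pq|<|u|<1$, where $\Gamma$ has neither zeros nor poles. So $f=I/J$ is holomorphic on all of $U$.

Below, {\em generic} means outside a countable union of proper analytic subsets.

\begin{lem}\label{lem:qDE}
For generic $a$ with $a_1\cdots a_5=p/c$ and all $|a_k|<1$, we have
\begin{equation}\label{eq:qDE}
C_2\,I(qa_1,a_2,a_3,a_4,a_5)=C_1\,I(a_1,qa_2,a_3,a_4,a_5),
\end{equation}
where
\[
C_k=\frac{\theta(a_k^2,qa_k^2)}{\theta(a_k,ca_k)}\prod_{i=3}^5\theta(a_ka_i)\prod_{3\le i<j\le5}\theta(a_ka_ia_j)
\qquad(k=1,2).
\]
\end{lem}
The proof occupies Sections \ref{sec:5} and \ref{sec:6}.

The product $J$ also satisfies \eqref{eq:qDE}. Indeed, $\theta(a_1a_3a_4a_5)=\theta(ca_2)$ and $\theta(a_2a_3a_4a_5)=\theta(ca_1)$. So for $k=1,2$, replacing $a_k$ by $qa_k$ multiplies $J$ by
\[
C_k\,\theta(ca_1,ca_2)\prod_{S\supset\{1,2\},\ |S|\le4}\theta(a_S).
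\]
Dividing, and removing the genericity assumption by continuity, we obtain
\begin{equation}\label{eq:per}
f(qa_1,a_2,a_3,a_4,a_5)=f(a_1,qa_2,a_3,a_4,a_5)\qquad(a_1\cdots a_5=c/q,\ |a_k|<1).
\end{equation}

\section{Analytic continuation in the parameters}\label{sec:4}

\begin{prop}\label{prop:const}
If $|p|<|q|$, then $I=bJ$ on $U$ for some constant $b$.
\end{prop}
\proof
Since $|c|<|q|$, the open subset $U'\subset U$ defined by $|a_1a_2|<|q|$ is nonempty.
For $a\in U'$ put $s=a_1a_2$. The function $h(u)=f(u,s/u,a_3,a_4,a_5)$ is holomorphic for $|s|<|u|<1$.
By \eqref{eq:per}, it satisfies $h(qu)=h(u)$ for $|s/q|<|u|<1$. Comparing Laurent coefficients shows that $h$ is constant.

Thus $(a_1\partial_{a_1}-a_2\partial_{a_2})f$ vanishes on $U'$. It then vanishes on $U$, which is connected, being homeomorphic to the product of an open simplex and $\T^4$.
By symmetry, $f$ is annihilated by all the vector fields $a_i\partial_{a_i}-a_j\partial_{a_j}$, and these span the tangent spaces of $U$.
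\qed

\section{A coboundary}\label{sec:5}

In this section and the next, $a$ is as in Lemma \ref{lem:qDE}. For $y\in X$, define
\begin{equation}\label{eq:psi}
\psi(y)=\chi_{ca_1}(y^{-1})+\chi_{ca_2}(y),\qquad\mbox{where}\quad
\chi_t(y)=\frac{\theta(t)}{t\,\theta(t^2)}\,\ell_t(y).
\end{equation}

\begin{lem}\label{lem:psi}
The function $\psi$ is $W$-invariant of level $1$, and is symmetric in $a_1$ and $a_2$.
\end{lem}
\proof
The level and the invariance under permutations of $y$ are clear.
Taking $s=(ty_1,ty_2,ty_3,t)$ and $\tau=t^2$ in \eqref{eq:W} gives $\chi_t(y)-\chi_t(y^{-1})=\theta(y_1,y_2,y_3)$, which is independent of $t$.
Hence $\psi(y)=\chi_{ca_1}(y)+\chi_{ca_2}(y^{-1})$. This is $\psi(y^{-1})$, and it is also $\psi(y)$ with $a_1$ and $a_2$ exchanged.
\qed

The function from which we derive the difference equation is
\begin{equation}\label{eq:g}
g(x)=\frac{x_2^2}{x_1}\cdot\theta(x_3,a_1x_3^{\pm1},a_2x_3^{\pm1})\cdot
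\psi(cx_1,x_2/c,x_3)\cdot\prod_{k=1}^5\theta(a_kx_1,a_k/x_2)\qquad(x\in X).
\end{equation}

\begin{lem}\label{lem:zero}
The function $K(x)=g(x)\Delta(x;q)w(x_1)w(x_2)w(x_3)$ satisfies $\int_{X_0}K\,\varpi=0$.
\end{lem}
\proof
Put $v(u)=\prod_{k=1}^5\Gamma(qa_ku,a_k/u)$, which is holomorphic near the closed annulus $1\le|u|\le|q|^{-1}$. By \eqref{eq:gamma},
\[
K(x)=\frac{x_2^2}{x_1}\cdot\psi(cx_1,x_2/c,x_3)\cdot\Delta(x;q)\cdot
v(x_1)v(x_2/q)\cdot\theta(x_3,a_1x_3^{\pm1},a_2x_3^{\pm1})w(x_3).
\]
Substitute $(x_2/q,qx_1,x_3)$ for $x$, and write $\lambda=qx_1/x_2$.
The monomial is multiplied by $\lambda^3$, and $\Delta(x;q)$ by $-\lambda^{-4}$.
Since $c/q=p/c$, the factor $\psi$ becomes
\[
\psi(px_2/c,cx_1/p,x_3)=\frac{c^2x_1}{px_2}\,\psi(x_2/c,cx_1,x_3)=\lambda\,\psi(cx_1,x_2/c,x_3).
\]
The product of the remaining factors is unchanged. Therefore $K$ changes sign.

Now fix $x_3\in\T$ and regard $K$ as a function of $u=x_1$, with $x_2=1/ux_3$.
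It is holomorphic near the above annulus, and it is odd under the involution $u\mapsto1/qx_3u$ of that annulus.
So the constant term of its Laurent expansion is zero. Integrating over $x_3$ proves the lemma.
\qed

\section{Proof of Lemma \ref{lem:qDE}}\label{sec:6}

\begin{prop}\label{prop:key}
For $x\in X$, we have
\begin{equation}\label{eq:key}
\sum_{\pi\in\mathfrak{S}_3}{\rm sgn}(\pi)\,g(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)})
=N\,\Delta(x;p)\big(C_2F_1(x)-C_1F_2(x)\big),
\end{equation}
where
\[
N=\frac{\theta(qa_1a_2,ca_1,ca_2)}{ca_1\,\theta(a_2/a_1,qa_1^2,qa_2^2)}.
\]
\end{prop}
\proof
Let $E(x)$ be the left-hand side minus the right-hand side. We show that $E$ has more zeros than its level permits.

\smallskip\noindent
{\em Step 1: level and symmetry.}
With $A=a_1\cdots a_5$, the four factors in \eqref{eq:g} have the following multipliers:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c}
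 & x_2^2/x_1&\theta(x_3,a_1x_3^{\pm1},a_2x_3^{\pm1})&\psi(cx_1,x_2/c,x_3)&\prod_k\theta(a_kx_1,a_k/x_2)\\ \hline
T_{12}&p^{-3}&1&x_2/(pc^2x_1)&x_2^5/(A^2x_1^5)\\
T_{13}&p^{-1}&-x_3^5/p^3&x_3/(pcx_1)&-1/(Ax_1^5)
\end{array}
\]
Since $cA=p$, the function $g$ has level $6$, and so does $E$.
Lemma \ref{lem:psi} and \eqref{eq:theta} give $g(x_2^{-1},x_1^{-1},x_3^{-1})=-g(x)$.
Hence $E$ is invariant under inversion, as well as alternating under permutations.
Finally, $E$ is symmetric in $a_1$ and $a_2$. This holds for $g$ by Lemma \ref{lem:psi}, and the exchange of $a_1$ and $a_2$ changes the signs of both $N$ and $C_2F_1-C_1F_2$.

\smallskip\noindent
{\em Step 2: $E$ vanishes when $x_1=a_1$.}
Let $x=(a_1,y,z)$, with $a_1yz=1$ and $y$ generic.
Since $g$ vanishes when its second or third argument is $a_1$, the left-hand side of \eqref{eq:key} is $g(a_1,y,z)-g(a_1,z,y)$.
Put $M=a_1a_3a_4a_5=p/ca_2$. At the point $(ca_1,y/c,z)$ the first term of \eqref{eq:psi} vanishes, and \eqref{eq:theta} gives
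\begin{align*}
\psi(ca_1,y/c,z)&=\frac{\theta(ca_2,qa_1a_2)}{ca_1\,\theta(qa_2^2)}\,\theta(a_2y,M/z),\\
\Delta(a_1,y,z;p)&=a_1^{-2}\,\theta(a_1,z,a_1/y,a_1z^{\pm1},y/z).
\end{align*}
Also $F_1(x)=0$ and $F_2(x)=\theta(a_2a_1^{\pm1},a_2y^{\pm1},a_2z^{\pm1})$. Substituting in \eqref{eq:g}, we find
\begin{equation}\label{eq:line}
\frac{g(a_1,y,z)}{\Delta(a_1,y,z;p)}
=\frac{a_1NC_1F_2(x)}{\theta(M/a_3,M/a_4,M/a_5)}\,B(y,z),\qquad
B(y,z)=\frac{y^2\,\theta(a_3/y,a_4/y,a_5/y,M/z)}{\theta(y/z)}.
\end{equation}
Now apply \eqref{eq:W} with $s=(y/a_3,y/a_4,y/a_5,M/z)$ and $\tau=y/z$:
\[
B(y,z)+B(z,y)
=-\frac{a_3a_4a_5}{y\,\theta(\tau)}\bigg(\prod_{k=1}^4\theta(s_k)-\prod_{k=1}^4\theta(\tau/s_k)\bigg)
=-\frac{\theta(M/a_3,M/a_4,M/a_5)}{a_1}.
\]
Adding \eqref{eq:line} to its image under $y\leftrightarrow z$, we see that the left-hand side of \eqref{eq:key} equals $-NC_1F_2(x)\Delta(x;p)$. Thus $E(a_1,y,z)=0$.

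\smallskip\noindent
{\em Step 3: counting zeros.}
By Steps 1 and 2, $E$ vanishes when $x_1$ or $x_2$ is one of $a_1^{\pm1},a_2^{\pm1}$.
It vanishes when $x_1=1$ or $x_2=1$, because inversion then acts on $x$ as a transposition.
It vanishes when $x_2=x_1$.
It also vanishes when $x_2=px_1$, because $T_{12}$ then acts on $x$ as a transposition and has multiplier $1$.

Fix a generic $x_3$, and put $h(u)=E(u,1/ux_3,x_3)$. We have found $8+2+2+2=14$ zeros of $h$, and they are distinct modulo $p^{\Z}$.
On the other hand, $h$ is holomorphic on $\C^*$ and $h(pu)=(pu^2x_3)^{-6}h(u)$.
By the argument principle, a nonzero function of this kind has exactly $12$ zeros modulo $p^{\Z}$. Hence $h=0$, and so $E=0$.
\qed

\medskip\noindent
{\bf Proof of Lemma \ref{lem:qDE}.}
Multiply \eqref{eq:key} by the alternating function $\Delta(x;q)w(x_1)w(x_2)w(x_3)$ and integrate over $X_0$.
After a permutation of the variables, each of the six terms on the left is $\int_{X_0}K\varpi$, which is zero by Lemma \ref{lem:zero}.
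The right-hand side becomes $N\int_{X_0}(C_2F_1-C_1F_2)\Phi\,\varpi$. Since $N\ne0$, this gives \eqref{eq:qDE}.
\qed

\section{\boldmath The value of the constant $b$}\label{sec:7}

Choose $\xi\in X_0$ such that the six numbers $\xi_k^{\pm1}$ are distinct, and fix $a_4$ with $|c|<|a_4|<1$. Put
\[
(a_1,a_2,a_3)=r\xi,\qquad a_5=c/r^3a_4 .
\]
Then $a\in U$ for all $r<1$ close to $1$. We compare $I$ and $J$ as $r\uparrow1$.

\begin{lem}\label{lem:lim}
As $r\uparrow1$, we have $(1-r^3)J(a)\to\kappa^{-1}P$ and $(1-r^3)I(a)\to12\kappa^{-3}P$, where
\[
P=\prod_{k=1}^3\frac{\Gamma(a_k^2,a_k^{-1},a_4a_k^{\pm1},a_5a_k^{\pm1})}{\Gamma(a_k)}\,\bigg|_{r=1}
\]
is finite and nonzero.
\end{lem}
\proof
Every argument of $\Gamma$ in $P$ satisfies $|pq|<|u|\le1$ and $u\ne1$, so $P$ is finite and nonzero.

In $J$, the only singular factor is $\Gamma(a_1a_2a_3)=\Gamma(r^3)$, which contributes $\kappa^{-1}$.
At $r=1$ we have $a_1a_2a_3=1$ and $a_4a_5=c$. The factors with $S\supset\{4,5\}$ give $\Gamma(c)\prod_{k=1}^3\Gamma(ca_k^{\pm1})=1$.
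Moreover $\Gamma(a_4^2,a_5^2)=1$, and the factors with $S=\{1,2,3,4\}$ and $S=\{1,2,3,5\}$ cancel $1/\Gamma(a_4,a_5)$. What remains is $P$.

For $I$, regard \eqref{eq:Phi} as a function of three independent variables, holomorphic near $\T^3$.
A monomial $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ has integral $1$ over $X_0$ if $m_1=m_2=m_3$, and $0$ otherwise.
Integrating the Laurent series of $\Phi$ term by term and using $\Phi(x^{-1})=\Phi(x)$, we get
\begin{equation}\label{eq:sum}
I(a)=I_0+2\sum_{n\ge1}I_n,\qquad
I_n=\int_{\T^3}\Phi(x)\,(x_1x_2x_3)^n\prod_{i=1}^3\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\end{equation}
Fix $\rho$ with $\max(|p|,|q|,|a_4|,|c/a_4|)<\rho<1$.
For $r$ near $1$, the only poles of $w$ in $\rho\le|u|\le1$ are the simple poles $a_1,a_2,a_3$.
So for every $h$ holomorphic on $\C^*$,
\begin{equation}\label{eq:res}
\int_{\T}\frac{h(u)w(u)\,du}{2\pi\sqrt{-1}\,u}
=\sum_{k=1}^3R_k\,h(a_k)+\int_{|u|=\rho}\frac{h(u)w(u)\,du}{2\pi\sqrt{-1}\,u},
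\qquad
R_k=\frac{\Gamma(a_k^2)}{\kappa}\prod_{\substack{1\le l\le5\\ l\ne k}}\Gamma(a_la_k^{\pm1}).
\end{equation}
As $r\uparrow1$, the $R_k$ have finite limits by the choice of $\xi$, and $w$ stays bounded on $|u|=\rho$.

The function $D(x)=\Delta(x;p)\Delta(x;q)$ is holomorphic on $(\C^*)^3$, is symmetric, and vanishes when two variables coincide.
Apply \eqref{eq:res} in each variable of $I_n$, for $n\ge0$.
Every term that retains an integral over $|u|=\rho$ is $O(\rho^n)$, uniformly for $r$ near $1$.
Among the other terms, only the six evaluated at permutations of $(a_1,a_2,a_3)$ survive. Therefore
\[
I_n=6R_1R_2R_3\,D(a_1,a_2,a_3)\,r^{3n}+O(\rho^n).
\]
Summing in \eqref{eq:sum}, we find that $(1-r^3)I(a)$ has the same limit as
\[
12R_1R_2R_3\,D(a_1,a_2,a_3)
=\frac{12}{\kappa^3}\prod_{k=1}^3\Gamma(a_k^2,a_4a_k^{\pm1},a_5a_k^{\pm1})
\prod_{1\le k<l\le3}\frac{\Gamma(a_ka_l)}{\Gamma(1/a_ka_l)}.
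\]
At $r=1$ the last product is $\prod_{k=1}^3\Gamma(a_k^{-1})/\Gamma(a_k)$, so the limit is $12\kappa^{-3}P$.
\qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}.}
If $|p|<|q|$, Proposition \ref{prop:const} and Lemma \ref{lem:lim} give $b=12/\kappa^2$ for either choice of $c$, which is \eqref{eq:main}.
The case $|p|>|q|$ follows because \eqref{eq:main} is symmetric in $p$ and $q$.
If $|p|=|q|$, apply \eqref{eq:main} with $(t^2p,ta_1)$ in place of $(p,a_1)$, and let $t\uparrow1$. Both sides are continuous at $t=1$.
\qed

\end{document}
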